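\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hk{\mathcal{K}}
\def\hht{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf\Large A Short Proof of the Product Version of the Hilton-Milner-Frankl Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf,\hg$ be families of $k$-subsets of $\{1,2,\ldots,n\}$ such that each member of $\hf$ shares at least $t$ elements with each member of $\hg$, while neither family has $t$ elements common to all its members. Frankl and Wang found the largest possible value of $|\hf||\hg|$ for $n\geq 4(t+2)^2k^2$, $k\geq 5$. We give a short proof of their theorem by elementary counting. It relies on no other intersection theorem, covers every $t\geq 1$, and needs only $n\geq 2(t+2)^2(k-t+1)^2$.
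\end{abstract}

\section{Introduction}

Throughout, $n>k>t\geq 1$ are integers, $[n]=\{1,2,\ldots,n\}$, and $\binom{[n]}{k}$ stands for the family of $k$-element subsets of $[n]$. A family is {\it $t$-intersecting} if any two of its members share at least $t$ elements. It is {\it non-trivial} if no $t$-set lies in all its members; in particular, it is then non-empty. We say that $\hf,\hg$ are {\it cross $t$-intersecting} if $|F\cap G|\geq t$ whenever $F\in\hf$ and $G\in\hg$.

The subject starts with the following classical result.

\vspace{6pt}
{\noindent\bf Erd\H{o}s-Ko-Rado Theorem} (\cite{EKR,F78,W84}){\bf.} For $n\geq (t+1)(k-t+1)$, a $t$-intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members.
\vspace{6pt}

For $t=1$, Pyber \cite{Pyber} showed that the square of this number bounds $|\hf||\hg|$ for every cross-intersecting pair. Among non-trivial families, two constructions compete.

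\begin{example}
The following families are non-trivial and $t$-intersecting:
\begin{align*}
\ha(n,k,t)&=\left\{A\in\tbinom{[n]}{k}\colon |A\cap[t+2]|\geq t+1\right\},\\[3pt]
\hh(n,k,t)&=\left\{H\in\tbinom{[n]}{k}\colon [t]\subset H,\ |H\cap[k+1]|>t\right\}\cup\big\{[k+1]\setminus\{j\}\colon j\in[t]\big\}.
\end{align*}
We write $M=\max\{|\ha(n,k,t)|,|\hh(n,k,t)|\}$.
\end{example}

{\noindent\bf Hilton-Milner-Frankl Theorem} (\cite{HM,F78-2,AK}){\bf.} For $n\geq (t+1)(k-t+1)$, a non-trivial $t$-intersecting subfamily of $\binom{[n]}{k}$ has at most $M$ members.
\vspace{6pt}

Frankl and Wang \cite{FW} established the product version of this theorem for $n\geq 4(t+2)^2k^2$ and $k\geq 5$. Our aim is a short proof of their result, which we obtain in a slightly wider range.

\begin{thm}\label{thm-main}
Let $n\geq 2(t+2)^2(k-t+1)^2$, and let $k\geq 5$ if $t=1$. If $\hf,\hg\subset\binom{[n]}{k}$ are cross $t$-intersecting and both are non-trivial, then
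\[
|\hf||\hg|\leq \max\left\{|\ha(n,k,t)|^2,|\hh(n,k,t)|^2\right\}.
\]
\end{thm}

The proof in \cite{FW} invokes Hilton's Lemma, Pyber's theorem, the Hilton-Milner-Frankl Theorem and an inequality of Frankl, and it refers to \cite{FW1} for $t=1$. Several extensions have appeared since. Zhu, Lv and Wang \cite{ZLW} allowed two different uniformities, for larger $n$. For $k\geq t+2\geq 4$, Wen and Lv \cite{WL} reached $n\geq t+\max\{15(t+2)^2(k-t),10k^2\}$ by adapting the peeling procedure of Kupavskii and Zakharov. Wu and Zhang \cite{WZ} then reached $n\geq (t+1)(k-t+1)$ by means of shifting, generating families and a spectral inequality. These three papers also describe the extremal pairs. For $t=1$, see \cite{FW2,Huang}. Thus our contribution is the proof rather than the range of $n$. None of the results above is used in it.

A set $X$ is a {\it $t$-transversal} of a family $\hk$ if $|X\cap K|\geq t$ for all $K\in\hk$. Let $\tau_t(\hk)$ be the least size of a $t$-transversal, and let $\hht(\hk)$ be the family of $t$-transversals of size $t+1$. Put
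\[
\hk[S]=\{K\in\hk\colon S\subset K\},\qquad \Delta_s(\hk)=\max_{|S|=s}|\hk[S]|.
\]

Several of our ingredients are borrowed. The families $\hht(\hf)$ and $\hht(\hg)$ are central in \cite{FW} and \cite{ZLW}, the works closest to ours, and the elementary observations on their shape in Section 3 can be found there. Branching (Fact \ref{fact-branch}) goes back to \cite{EL,F78-2}; for pairs of families see \cite{CLLW,FW}. The idea of branching on a small transversal comes from \cite[Lemma 4.2]{FW}, and the last step of Proposition \ref{prop-three} is an additive form of Subcase 4.2 in \cite{FW}.

The saving comes from two lemmas. Lemma \ref{lem-key} bounds the error term of the product for all values of $\tau_t(\hf)$ and $\tau_t(\hg)$ at once, in place of the case analysis on these numbers in \cite{FW}. Lemma \ref{lem-nontrivial} compares a family directly with $\ha(n,k,t)$. With these lemmas, pairs having a common transversal, for which \cite{FW} needs the four results listed above, require no separate treatment.

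Let us fix the remaining notation and record the estimates on binomial coefficients that we need. From now on $n,k,t,\hf,\hg$ are as in Theorem \ref{thm-main}. Adding sets preserves non-triviality, so we assume that the pair is {\it saturated}: each family contains all $k$-element $t$-transversals of the other. Set
\[
q=k-t+1,\qquad m=\max\{t+2,q\},\qquad \eps=\frac{1}{2(t+2)^2},
\]
so that $q^2\leq \eps n$. Let $N_j=\binom{n-t-j}{k-t-j}$ be the number of $k$-sets containing a given $(t+j)$-set (zero if $t+j>k$), and let $N=N_1$. Let $L$ be the number of $k$-sets that contain a given $(t+1)$-set and avoid $q$ given further elements.

\begin{prop}
We have
\begin{gather}
qN_{j+1}\leq \eps N_j \quad (j\geq 1),\qquad L\geq (1-\eps)N,\label{ineq-N}\\[3pt]
(1-\eps)mN\leq M\leq (k+1)N.\label{ineq-M}
\end{gather}
\end{prop}

\begin{proof}
If $N_{j+1}\neq 0$, then $\frac{N_{j+1}}{N_j}=\frac{k-t-j}{n-t-j}\leq\frac{q-1}{n-t}\leq\frac qn\leq\frac{\eps}{q}$, where we used $n\geq qt$. Consequently $L\geq N-qN_2\geq(1-\eps)N$. Counting the members with exactly $t+1$ elements in $[t+2]$, respectively in $[k+1]$, gives $|\ha(n,k,t)|\geq(t+2)L$ and $|\hh(n,k,t)|\geq qL$. Finally, $|\ha(n,k,t)|\leq(t+2)N$ and $|\hh(n,k,t)|\leq qN+t$.
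\end{proof}

Section 2 shows that the members of $\hf$ containing no set of $\hht(\hg)$ contribute little to the product. Section 3 settles the case in which both families have at least three $t$-transversals of size $t+1$. The proof is completed in Section 4.

\section{An inequality concerning cross $t$-intersecting families}

We begin with the usual branching step.

\begin{fact}\label{fact-branch}
Let $X$ be a $t$-transversal of $\hk$ with $|X|=t+j$. Then
\begin{itemize}
\item[\rm(i)] $|\hk|\leq (t+1)^j\Delta_t(\hk)$;
\item[\rm(ii)] $|\hk[S]|\leq (j+1)\Delta_{|S|+1}(\hk)$ for every set $S$ with $|S\cap X|<t$.
\end{itemize}
\end{fact}

\begin{proof}
Each member of $\hk$ contains one of the $\binom{t+j}{j}\leq(t+1)^j$ subsets of $X$ of size $t$, giving (i). For (ii), choose $j+1$ elements of $X\setminus S$. A member of $\hk$ misses at most $j$ elements of $X$, so it contains a chosen element.
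\end{proof}

Write $\tau_t(\hg)=t+a$ and $\tau_t(\hf)=t+b$. Non-triviality gives $a,b\geq 1$. For every $t$-set $S$ there is an $X\in\hf$ with $|S\cap X|<t$, and $X$ is a $t$-transversal of $\hg$. Hence Fact \ref{fact-branch} yields
\begin{align}\label{ineq-crude}
\Delta_t(\hg)\leq qN,\qquad |\hg|\leq (t+1)^aqN.
\end{align}

Let $\hf'$ consist of the members of $\hf$ containing no set of $\hht(\hg)$, and let $\hg'$ consist of the members of $\hg$ containing no set of $\hht(\hf)$. For $j\geq 1$ put $\delta_j=\eps^{\max\{j,2\}-1}$ and $\lambda_j=(t+1)^j\delta_j$. Since $(t+1)\eps<1$,
\begin{align}\label{ineq-lambda}
\lambda_1=(t+1)\eps,\qquad \lambda_j\leq (t+1)^2\eps<1\ \mbox{ for all } j\geq 1.
\end{align}

\begin{lem}\label{lem-key}
$|\hf'||\hg|\leq 2\lambda_a m^2N^2$.
\end{lem}

\begin{proof}
Let $\alpha=\max\{a,2\}$. By the definitions of $a$ and $\hf'$, a set $S$ of size less than $t+\alpha$ that lies in a member of $\hf'$ is not a $t$-transversal of $\hg$. So Fact \ref{fact-branch} (ii) applies to $S$ with some $X\in\hg$, and we get $\Delta_s(\hf')\leq q\Delta_{s+1}(\hf')$ for $t\leq s<t+\alpha$. By \eqref{ineq-N},
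\begin{align}\label{ineq-degree}
\Delta_{t+1}(\hf')\leq q^{\alpha-1}N_\alpha\leq\delta_aN,\qquad \Delta_t(\hf')\leq q\delta_aN.
\end{align}

\vspace{6pt}
{\noindent\bf Case 1.} $\hht(\hf)$ is non-trivial.
\vspace{6pt}

For every $t$-set $S$ we can now apply Fact \ref{fact-branch} (ii) with some $X\in\hht(\hf)$. This gives $\Delta_t(\hf')\leq 2\Delta_{t+1}(\hf')\leq 2\delta_aN$, and then (i) gives $|\hf'|\leq 2(t+1)\delta_aN$. By \eqref{ineq-crude},
\[
|\hf'||\hg|\leq 2\lambda_a(t+1)qN^2\leq 2\lambda_am^2N^2.
\]

{\noindent\bf Case 2.} $\hht(\hf)$ is empty, or its members share a $t$-set.
\vspace{6pt}

Fact \ref{fact-branch} (i) and \eqref{ineq-degree} give $|\hf'|\leq(t+1)^bq\delta_aN$, and symmetrically $|\hg'|\leq(t+1)^aq\delta_bN$. Thus
\[
|\hf'||\hg'|\leq\lambda_a\lambda_bq^2N^2\leq\lambda_am^2N^2.
\]
If $\hht(\hf)=\emptyset$, then $\hg=\hg'$ and we are done. Otherwise $b=1$ and the members of $\hg\setminus\hg'$ share a $t$-set. By \eqref{ineq-crude},
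\[
|\hf'||\hg\setminus\hg'|\leq (t+1)q\delta_aN\cdot qN\leq\lambda_am^2N^2.
\]
Adding the last two inequalities proves the lemma.
\end{proof}

\section{Non-trivial cross $t$-intersecting families with several transversals}

We need two simple facts about transversals of size $t+1$.

\begin{fact}\label{fact-cross}
$\hht(\hf)$ and $\hht(\hg)$ are cross $t$-intersecting.
\end{fact}

\begin{proof}
Let $A\in\hht(\hg)$ and $B\in\hht(\hf)$. As $n\geq k+t+1$, we can extend $A$ to a $k$-set $F$ by adding elements outside $B$. Saturation gives $F\in\hf$, whence $|A\cap B|=|F\cap B|\geq t$.
\end{proof}

\begin{fact}\label{fact-sunflower}
Let $T$ be a $t$-set and let $x_1,\ldots,x_p\notin T$ be distinct, $p\geq 2$. If a set $X\not\supset T$ meets every $T\cup\{x_i\}$ in at least $t$ elements, then $|X\cap T|=t-1$ and $x_1,\ldots,x_p\in X$. In particular, if $T$ lies in $p$ members of $\hht(\hg)$, then $|\hg\setminus\hg[T]|\leq tN_{p-1}$.
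\end{fact}

\begin{proof}
The set $X$ misses an element of $T$, so it misses no other element of any $T\cup\{x_i\}$. There are $t$ choices for the missed element, and each prescribes $t+p-1$ elements of $X$.
\end{proof}

\begin{lem}\label{lem-nontrivial}
If $\hht(\hg)$ is non-trivial and $\hht(\hf)\neq\emptyset$, then $|\hg|\leq M$.
\end{lem}

\begin{proof}
Recall that a member of $\hg$ misses at most one element of each set in $\hht(\hg)$.

\vspace{6pt}
{\noindent\bf Case 1.} $\hht(\hg)$ is $t$-intersecting.
\vspace{6pt}

By non-triviality we can take distinct $A_1,A_2\in\hht(\hg)$, and then $A_3\in\hht(\hg)$ not containing the $t$-set $A_1\cap A_2$. By Fact \ref{fact-sunflower}, $A_3$ is a third $(t+1)$-subset of the $(t+2)$-set $Z=A_1\cup A_2$. Any two elements of $Z$ therefore lie together in some $A_i$. So each $G\in\hg$ misses at most one element of $Z$, and $|\hg|\leq|\ha(n,k,t)|$.

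\vspace{6pt}
{\noindent\bf Case 2.} There are $A_1,A_2\in\hht(\hg)$ with $|A_1\cap A_2|<t$.
\vspace{6pt}

Now $Z=A_1\cup A_2$ has at least $t+3$ elements. By Fact \ref{fact-cross}, a member of $\hht(\hf)$ misses at most two of them, so $|Z|=t+3$. For $G\in\hg$, either $|Z\setminus G|\leq 1$ or $Z\setminus G$ is one of the four pairs $\{x,y\}$ with $x\in A_1\setminus A_2$, $y\in A_2\setminus A_1$. In comparison, $\ha(n,k,t)$ consists of all $k$-sets $A$ such that either $|[t+3]\setminus A|\leq 1$ or $[t+3]\setminus A$ is one of the $t+2$ pairs $\{i,t+3\}$. For $t\geq 2$ this shows $|\hg|\leq|\ha(n,k,t)|$. For $t=1$, every $G\in\hg$ meets the two disjoint pairs $A_1,A_2$, so $|\hg|\leq 4N\leq 5(1-\eps)N\leq M$ by \eqref{ineq-M} and $m=k\geq 5$.
\end{proof}

\begin{prop}\label{prop-three}
If $|\hht(\hf)|\geq 3$ and $|\hht(\hg)|\geq 3$, then $|\hf|+|\hg|\leq 2M$.
\end{prop}

\begin{proof}
If $\hht(\hf)$ and $\hht(\hg)$ are both non-trivial, apply Lemma \ref{lem-nontrivial} to each family. Otherwise we may assume that a $t$-set $T$ lies in all members of $\hht(\hg)$. By Facts \ref{fact-cross} and \ref{fact-sunflower}, a member of $\hht(\hf)$ not containing $T$ would have at least $t+2$ elements. Hence $T$ lies in all members of $\hht(\hf)$ too. It suffices to prove
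\begin{align}\label{ineq-swap}
|\hf[T]|+|\hg\setminus\hg[T]|\leq|\hh(n,k,t)|,
\end{align}
since the same inequality then holds with $\hf$ and $\hg$ interchanged, and we can add the two.

Let $\hk=\{G\setminus T\colon G\in\hg\setminus\hg[T]\}$, which is non-empty because $\hg$ is non-trivial. By Fact \ref{fact-sunflower}, every $G\in\hg\setminus\hg[T]$ has exactly $t-1$ elements in $T$. So each set in $\hk$ has size $q$ and meets all members of $\hf[T]$. Fix $K\in\hk$. Exactly $|\hh(n,k,t)|-t$ sets of size $k$ contain $T$ and meet $K$, and they include all members of $\hf[T]$.

If $\hk=\{K\}$, then $|\hg\setminus\hg[T]|\leq t$ and \eqref{ineq-swap} holds. Otherwise take $K'\in\hk\setminus\{K\}$ and $x\in K\setminus K'$. The $L$ sets of size $k$ that contain $T\cup\{x\}$ and avoid $K'$ are not in $\hf$, so $|\hf[T]|\leq|\hh(n,k,t)|-L$. On the other hand, Fact \ref{fact-sunflower} and \eqref{ineq-N} give
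\[
|\hg\setminus\hg[T]|\leq tN_2\leq t\eps N\leq(1-\eps)N\leq L,
\]
and \eqref{ineq-swap} holds again.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $p=|\hht(\hg)|$ and assume by symmetry that $p\leq|\hht(\hf)|$. If $p\geq 3$, then Proposition \ref{prop-three} gives $|\hf||\hg|\leq\frac14(|\hf|+|\hg|)^2\leq M^2$. For $p\leq 2$ we show that
\begin{align}\label{ineq-goal}
|\hf||\hg|\leq(1-2\eps)m^2N^2.
\end{align}
The right-hand side is less than $M^2$ by \eqref{ineq-M}.

\vspace{6pt}
{\noindent\bf Case 1.} $p=0$.
\vspace{6pt}

Here $\hf=\hf'$. By \eqref{ineq-lambda} we have $2\lambda_a\leq 2(t+1)^2\eps\leq 1-2\eps$, so \eqref{ineq-goal} follows from Lemma \ref{lem-key}.

\vspace{6pt}
{\noindent\bf Case 2.} $p=1$ or $p=2$.
\vspace{6pt}

Here $a=1$. We claim that
\begin{align}\label{ineq-mainterm}
p|\hg|\leq\frac{t+1}{t+2}\,m^2N.
\end{align}
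The right-hand side is at least $(t+1)mN$, so for $p=1$ the claim follows from \eqref{ineq-crude}.

Let $p=2$. If the two sets in $\hht(\hg)$ share a $t$-set, then $|\hg|\leq qN+tN=(k+1)N$ by \eqref{ineq-crude} and Fact \ref{fact-sunflower}. If they do not, then $|\hg|\leq M\leq(k+1)N$ by Lemma \ref{lem-nontrivial} and \eqref{ineq-M}. For $t\geq 2$ we have $m\geq 4$, and so $2(k+1)\leq 2t+2m\leq(t+1)m$. For $t=1$ we have $m=k\geq 5$, and so $2(k+1)\leq\frac23m^2$. This proves \eqref{ineq-mainterm}.

Finally, $|\hf\setminus\hf'|\leq pN$. Combining \eqref{ineq-mainterm} with Lemma \ref{lem-key} and using $\frac1{t+2}=2(t+2)\eps$, we obtain
\[
|\hf||\hg|\leq pN|\hg|+|\hf'||\hg|\leq\left(\frac{t+1}{t+2}+2(t+1)\eps\right)m^2N^2=(1-2\eps)m^2N^2,
\]
which is \eqref{ineq-goal}.
\end{proof}

\end{document}
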